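\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,booktabs,cite}
\usepackage[scale={0.78,0.8}]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{\textbf{A sharp bound on stringy quintessence\\ with any number of fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Numerical studies indicate that a string modulus with a runaway potential and a massless axion cannot describe dark energy after a matter era. We prove a version of this obstruction for any number of fields, allowing for axion potentials, radiation, negative spatial curvature and arbitrary initial conditions. The key observation is that a runaway direction confines the Hubble rate $H(z)$ to a convex set. It follows that, in a class containing the standard tree-level runaways, a positively weighted mean of $H(z)$ is minimized by the single-field thawing solution with slope $\sqrt2$. This bound is optimal. We also derive bounds in closed form. For $\Omega_m=0.3$, a weighted mean of the past dark energy density exceeds the present value by at least $35\%$ for the heterotic dilaton, $77\%$ in type IIA Calabi-Yau flux compactifications and $90\%$ in type IIB no-scale models, whatever the number of moduli and the fluxes. For slopes of at least $\sqrt2$, an excess below $10\%$ requires a kinetic coupling more than six times the slope.
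\end{abstract}

\tableofcontents

\section{Introduction}

The expansion of the universe is accelerating, and recent data suggest that the dark energy behind it may evolve \cite{DESI}. Evolving vacuum energy is easy to find in string theory. At weak coupling, positive potentials typically decay along some direction in moduli space, as expressed by classical no-go theorems \cite{HKTT} and by the dS swampland conjecture \cite{OOSV}. The difficulty is that these runaways are steep, with logarithmic slope $\lambda\geq\sqrt2$ in Planck units (see \cite{Reviews} for reviews).

For one field the consequences are well understood. Agrawal, Obied, Steinhardt and Vafa \cite{AOSV} showed by a phase-plane argument that, given a lower bound on the slope, the least constrained history is that of an exponential potential thawing out of matter domination. They found $\lambda\lesssim0.6$, and estimated $1+\omega_\phi\gtrsim\frac{4}{27}\lambda^2\Omega_\phi$ for the equation of state. Later studies of this model include \cite{APTWZ,MK}.

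That argument does not cover a curved field space, where the motion of an axion can hold a modulus up against a steep potential \cite{ST,CDP}. Brinkmann, Cicoli, Dibitetto and Pedro \cite{BCDP} asked whether string theory can use this mechanism. For a single modulus with $K=-p\ln(X+\overline X)$, $p=1,2,3$, and a massless axion, they found numerically that trajectories leaving matter domination miss the point $\Omega_\phi\simeq0.7$, $\omega_\phi\simeq-1$ (see \cite{CM} for related earlier work). They argued that blow-up modes do no better, and expected similar conclusions with more fields. The two-field model has since been fitted to data. With spatial curvature included, \cite{GO} obtained $\lambda\lesssim0.75$ in the thawing regime, while \cite{RGQV} found good fits with steep slopes and very large kinetic couplings. Asymptotic solutions with axion potentials or several moduli were studied in \cite{Asym}. The closest rigorous results are due to Shiu, Tonioni and Tran. Their bounds for many scalars and axions \cite{STT1} hold at asymptotically late times, and their finite-time bound \cite{STT2} concerns canonical axions with periodic potentials. These works leave open whether many interacting moduli on a runaway can imitate a cosmological constant during the finite period that we observe.

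Here we answer this question by bounding the expansion history itself. We use two properties of the compactification: the slope $\lambda$ along one direction, and a number $\kappa$ that controls how the other kinetic terms vary along it. Nothing else about the potential is needed, and the other fields may oscillate or turn rapidly. Our main results are the optimal inequality \eqref{sharp}, which singles out the thawing solution among all these multifield histories, and the closed-form inequality \eqref{explicit}, evaluated in Tab.~\ref{tab}. We also show in a precise sense that two fields can already do everything that many fields can.

Sec.~\ref{sec:dyn} reduces the dynamics to two convex inequalities, and Sec.~\ref{sec:string} computes $\lambda$ and $\kappa$ in string compactifications. The bounds are proved in Sec.~\ref{sec:bounds}. In Sec.~\ref{sec:eos} we prove the numerical finding of \cite{BCDP} on the present equation of state, for any number of moduli. Sec.~\ref{sec:concl} discusses the scope of the results.

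\section{Multifield dynamics with a runaway direction}
\label{sec:dyn}

We set $M_p=1$ and consider
\be
S=\int d^4x\sqrt{-g}\left(\frac12\mathcal R-\frac12G_{ij}(\phi)\,\partial\phi^i\cdot\partial\phi^j-V(\phi)\right),
\ee
with $G$ positive definite, together with minimally coupled dust of density $\rho_m\propto a^{-3}$. We study expanding FRW solutions with $V>0$ on an interval $a_i\leq a\leq1$, where $a=1$ today. A prime denotes $d/dN$ with $N=\ln a$.

We say that the model is of \emph{type} $(\lambda,\kappa)$, with $\lambda>0$ and $\kappa\geq0$, if there is a function $u(\phi)$ such that, at the points visited by the solution,
\be
|\nabla u|\leq1\,,\qquad -\nabla u\cdot\nabla V\geq\lambda V\,,\qquad
\nabla_i\nabla_ju\geq-\kappa\,(G_{ij}-\partial_iu\,\partial_ju)\,.
\label{type}
\ee
The last condition compares quadratic forms. The second is the usual content of a classical dS no-go theorem. The two-field models of \cite{CDP,BCDP}, with $G=d\phi_1^2+e^{-2k_1\phi_1}d\phi_2^2$ and $V\propto e^{-k_2\phi_1}$, are of type $(k_2,k_1)$ with $u=\phi_1$.

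Conditions \eqref{type} remain true if $\kappa$ is increased. Also, replacing $u$ by $cu$ with $0<c\leq1$ turns type $(\lambda,\kappa)$ into type $(c\lambda,c\kappa)$. In particular,
\be
\lambda\geq\sqrt2\ \text{ and }\ \kappa\leq\lambda\qquad\Longrightarrow\qquad\text{type }(\sqrt2,\sqrt2)\,.
\label{nest}
\ee

Let $T=\frac12G_{ij}\dot\phi^i\dot\phi^j$ and $\xi=\dot u$. Contracting the field equation $D_t\dot\phi^i+3H\dot\phi^i+\nabla^iV=0$ with $\partial_iu$ gives $\dot\xi+3H\xi=-\nabla u\cdot\nabla V+\dot\phi^i\dot\phi^j\nabla_i\nabla_ju$. Hence
\be
\dot\xi+3H\xi\geq\lambda V-\kappa\,(2T-\xi^2)\,,\qquad \xi^2\leq2T\,.
\label{master}
\ee

Further fluids are easy to include. For a fluid with density $\rho_X\geq0$ and equation of state $\omega_X$, define $\hat T=T+\frac12(1+\omega_X)\rho_X$ and $\hat V=V+\frac12(1-\omega_X)\rho_X$. If
\be
\frac{\lambda-2\kappa}{\lambda+2\kappa}\leq\omega_X\leq1\,,
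\label{fluid}
\ee
then $\hat T\geq T$, $\hat V>0$ and $\lambda\hat V-2\kappa\hat T\leq\lambda V-2\kappa T$. So \eqref{master} also holds with hats. We allow any number of such fluids. For $\kappa\geq\lambda$ they include radiation and negative spatial curvature, which acts as a fluid with $\omega_X=-1/3$.

The Friedmann equations are now
\be
3H^2=\hat T+\hat V+\rho_m\,,\qquad -2HH'=2\hat T+\rho_m\,.
\label{fried}
\ee
They imply $|\xi|\leq\sqrt6H$. We call
\be
\rho\equiv3H^2-\rho_m
\ee
the dark energy density. It equals the scalar energy density when there are no further fluids, and it never increases, since $\rho'=-6\hat T$. Its present value is $\rho_0=3H_0^2\Omega_0$.

Eliminating $\hat T$ and $\hat V$ from \eqref{master} and dividing by $H$, we obtain
\begin{align}
A&\equiv-(\xi'+3\xi)+3\lambda H+(\lambda+2\kappa)H'+(2\kappa-\lambda)\frac{\rho_m}{2H}+\kappa\frac{\xi^2}{H}\leq0\,,\label{A}\\
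B&\equiv H'+\frac{\rho_m+\xi^2}{2H}\leq0\,.\label{B}
\end{align}
Here $\rho_m(N)$ is a fixed function, and $1/H$ and $\xi^2/H$ are convex functions of $(H,\xi)$ for $H>0$. Therefore, once $\kappa$ is increased to at least $\lambda/2$, \emph{the pairs $(H,\xi)$ obeying \eqref{A} and \eqref{B} form a convex set.}

Essentially no information about $H$ has been lost. Take any smooth pair with $A\leq0$, $B<0$ and $\hat V>0$, where $\hat T$ and $\hat V$ are now defined by \eqref{fried}. With $dt=dN/H$, define
\be
\bar u=\int\xi\,dt\,,\qquad \dot\theta=e^{\kappa\bar u}\sqrt{2\hat T-\xi^2}>0\,,\qquad
\Lambda=\frac{\dot\xi+3H\xi+\kappa(2\hat T-\xi^2)}{\hat V}\geq\lambda\,.
\ee
Since $\theta$ is monotonic, we can regard $\bar u$, $\Lambda$ and $\hat V$ as functions of $\theta$. The two-field model
\be
G=du^2+e^{-2\kappa u}d\theta^2\,,\qquad V(u,\theta)=\hat V(\theta)\,e^{-\Lambda(\theta)\,(u-\bar u(\theta))}
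\label{twofield}
\ee
is of type $(\lambda,\kappa)$. The curve $(\bar u(t),\theta(t))$ solves the Friedmann equations and the $u$ equation by construction. The $\theta$ equation follows from energy conservation, because $\dot\theta\neq0$. If we only have $B\leq0$ and $\hat T>0$, then multiplying $\xi$ and $\lambda$ by $1-\eta$, with $\eta>0$ arbitrarily small, preserves \eqref{master} and makes $B$ negative.

Thus every expansion history with $\hat T>0$ in a model of type $(\lambda,\kappa)$, with any number of fields, is reproduced exactly by two fields on a hyperbolic plane, with the same $\kappa$ and a slope bound arbitrarily close to $\lambda$. This justifies the expectation of \cite{BCDP} that two fields suffice, provided that the axion is allowed a potential.

\section{Runaway directions in string compactifications}
\label{sec:string}

The slope condition in \eqref{type} is familiar. What needs checking is that $\kappa$ stays bounded over the whole moduli space and does not grow with its dimension. Suppose that, in suitable coordinates,
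\be
G=du^2+\sum_ne^{-2\kappa_nu}\,\gamma_n\,,
\label{warped}
\ee
where the $\gamma_n$ are $u$-independent, positive semidefinite forms in the other coordinates. Then $|\nabla u|=1$ and
\be
\nabla\nabla u=\frac12\,\partial_uG=-\sum_n\kappa_ne^{-2\kappa_nu}\gamma_n\,,
\label{hess}
\ee
so we may take $\kappa=\max_n\kappa_n$. Only the scaling weights of the kinetic terms matter.

\subsection*{Closed string moduli}

Consider $\mathcal N=1$ supergravity with chiral fields $X^i=s^i+{\rm i}\theta^i$ and $z^a$, and
\be
K=-\ln F(s)+\hat K(z,\bar z)\,,\qquad W=W(z)\,,
\label{sugra}
\ee
where $F$ is homogeneous of degree $p$. The functions $F$, $\hat K$ and $W$ are otherwise arbitrary, and no field is assumed to be stabilized. For $k=-\ln F$, homogeneity gives $k_is^i=-p$ and $k_{ij}s^j=-k_i$. The F-term potential is therefore
\be
V=\frac{U(z,\bar z)}{F(s)}\,,\qquad U=e^{\hat K}\left(\hat K^{a\bar b}D_aW\overline{D_bW}+(p-3)|W|^2\right).
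\ee
The metric of the $X^i$ is $\frac12k_{ij}(ds^ids^j+d\theta^id\theta^j)$. Write $s=e^\ell\hat s$ with $F(\hat s)=1$. The cross terms between $d\ell$ and $d\hat s$ are proportional to $k_i\,d\hat s^i=0$, so
\be
G=\frac p2\,d\ell^2+\frac12k_{ij}(\hat s)\,d\hat s^id\hat s^j+\frac12e^{-2\ell}k_{ij}(\hat s)\,d\theta^id\theta^j+2\hat K_{a\bar b}\,dz^ad\bar z^b\,.
\label{split}
\ee
This has the form \eqref{warped} with $u=\sqrt{p/2}\,\ell$, and $V=Ue^{-p\ell}$. Hence
\be
\lambda=\sqrt{2p}\,,\qquad\kappa=\sqrt{2/p}\,.
\ee
These are the values of $k_2$ and $k_1$ found in \cite{BCDP} for one modulus, with string examples for $p=1,2,3,7$. We see that they apply to any number of moduli. The case $p=1$ describes the tree-level heterotic dilaton, with the other moduli among the $z^a$. The case $p=3$, with $F$ the squared Calabi-Yau volume, describes tree-level type IIB flux compactifications with $h^{1,1}_-=0$ \cite{GKP,GL}. There the intersection numbers are arbitrary, and the K\"ahler moduli, complex structure moduli and axio-dilaton are all dynamical.

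Type IIA Calabi-Yau orientifolds have two sectors like that of the $X^i$, of degrees $3$ and $4$ \cite{GL}. Their scales are $e^{\ell_1}\propto{\rm Vol}^{1/3}$ and $e^{\ell_2}\propto e^{-\varphi_4}$, where $\varphi_4$ is the 4D dilaton. By \eqref{split},
\be
G=\tfrac32\,d\ell_1^2+2\,d\ell_2^2+\gamma_0+e^{-2\ell_1}\gamma_1+e^{-2\ell_2}\gamma_2\,.
\ee
Fluxes now give the axions a potential. For arbitrary NS-NS and R-R form fluxes, D6-branes and O6-planes, the classical potential obeys $-(\partial_{\ell_1}+3\partial_{\ell_2})V\geq9V$ \cite{HKTT}. Choose orthonormal linear coordinates in the $(\ell_1,\ell_2)$ plane with $\partial_u=\sqrt{2/39}\,(\partial_{\ell_1}+3\partial_{\ell_2})$. The metric again has the form \eqref{warped}, and
\be
\lambda=\sqrt{54/13}\,,\qquad\kappa=\sqrt{6/13}\,.
\ee

\subsection*{Blow-up modes}

We next take any number of copies of the blow-up sector of \cite{BCDP}, at fixed overall volume:
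\be
G=\sum_j\left(d\phi_j^2+\phi_j^{-2/3}d\theta_j^2\right),\qquad V=\sum_jV_j(\phi_j)\,,\qquad \phi_j^2=\frac43\left(\frac{\tau_j}{\tau_b}\right)^{3/2}.
\ee
Each $V_j>0$ is proportional to $\phi_j^{-2/3}$, to $\phi_j^{2/3}$, or to $(C_j-\phi_j^{2/3})^{-1}$ with $\phi_j^{2/3}<C_j$. Suppose that $0<\phi_j\leq\bar\phi_j$ along the solution, and let $L_j$ be the supremum of $V_j/|\partial_jV_j|$ on this range. Then $L_j=\frac32\bar\phi_j$ for the power laws, and $L_j\leq\frac32C_j\bar\phi_j^{1/3}$ in the third case.

Set $\lambda^{-2}=\sum_jL_j^2$ and $u=\sum_ju_j(\phi_j)$, where $u_j=\frac34\lambda\phi_j^2$ for the decreasing potential and $u_j=-\lambda L_j\phi_j$ for the two increasing ones. We have $|\partial_ju_j|\leq\lambda L_j$ and $-\partial_ju_j\,\partial_jV_j\geq\lambda V_j$, which give the first two conditions in \eqref{type}. Moreover,
\be
\nabla\nabla u=\sum_j\left(\partial_j^2u_j\,d\phi_j^2-\frac{\partial_ju_j}{3\phi_j}\,\phi_j^{-2/3}d\theta_j^2\right)\geq-\frac\lambda2\sum_j\phi_j^{-2/3}d\theta_j^2\geq-\frac\lambda2\,(G-du^2)\,.
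\ee
The model is thus of type $(\lambda,\lambda/2)$. For power laws, $\lambda\geq\sqrt2$ as long as $\sum_j(\tau_j^{\rm max}/\tau_b)^{3/2}\leq1/6$.

Tab.~\ref{tab} collects these results. By \eqref{nest}, every entry is also of type $(\sqrt2,\sqrt2)$.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\toprule
Model & $\lambda$ & $\kappa$ & Lower bound on $\langle\rho\rangle/\rho_0$\\
\midrule
Heterotic dilaton, $p=1$ & $\sqrt2$ & $\sqrt2$ & $1.35$\\
Degree $p=2$ & $2$ & $1$ & $1.75$\\
Type IIA Calabi-Yau with fluxes & $\sqrt{54/13}$ & $\sqrt{6/13}$ & $1.77$\\
Type IIB no-scale, $p=3$ & $\sqrt6$ & $\sqrt{2/3}$ & $1.90$\\
Degree $p=7$ & $\sqrt{14}$ & $\sqrt{2/7}$ & $2.09$\\
Blow-up modes with $\sum_jL_j^2\leq1/2$ & $\geq\sqrt2$ & $\lambda/2$ & $1.35$\\
\bottomrule
\end{tabular}
\caption{Runaway directions and the resulting bound \eqref{numbers} on the mean past dark energy density, for $\Omega_0=0.7$ and $a_i^3H_i/H_0\leq2\times10^{-5}$. The number of fields is arbitrary in each row.}
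\label{tab}
\end{table}

\section{Bounds on the expansion history}
\label{sec:bounds}

In a convex problem, Lagrange multipliers of the right sign give global bounds. This is a standard principle of optimal control \cite{Mang}, and here it amounts to completing two squares.

Assume $\kappa\geq\lambda/2$. Choose a reference Hubble rate $h(N)>0$ with $h(0)=H_0$, and a function $\sigma(N)\geq0$. Define $\mu$, $\Omega$ and $g$ by
\be
\mu=1-\Omega=\frac{\rho_m}{3h^2}\,,\qquad g(N)=\int_N^0\mu\sigma\,d\tilde N\,,
\ee
and suppose that
\be
2\kappa g\leq\mu\,.
\label{adm}
\ee
By \eqref{A} and \eqref{B}, the combination $\mathcal L=gA+(\mu-2\kappa g)B$ is non-positive on every solution. It does not depend on $\kappa$:
\be
\mathcal L[H,\xi]=-g(\xi'+3\xi)+3\lambda gH+(\mu+\lambda g)H'+(\mu-\lambda g)\frac{\rho_m}{2H}+\mu\frac{\xi^2}{2H}\leq0\,.
\ee
Put $\delta H=H-h$ and $\delta\xi=\xi-\sigma h$. These differences need not be small. Using $g'=-\mu\sigma$ and the identities
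\be
\frac1H-\frac1h=-\frac{\delta H}{h^2}+\frac{(\delta H)^2}{Hh^2}\,,\qquad
\frac{\xi^2}{H}-\sigma^2h=2\sigma\,\delta\xi-\sigma^2\delta H+\frac{(\xi-\sigma H)^2}{H}\,,
\ee
we find
\be
\mathcal L[H,\xi]-\mathcal L[h,\sigma h]=\frac{b'}{a^3}-w\,\delta H+\frac32\mu(\mu-\lambda g)\frac{(\delta H)^2}{H}+\mu\frac{(\xi-\sigma H)^2}{2H}\,,
\ee
where
\be
b=a^3\left[(\mu+\lambda g)\,\delta H-g\,\delta\xi\right],\qquad
w=\mu'+\mu\left[3-\lambda\sigma+\frac{\sigma^2}2+\frac32(\mu-\lambda g)\right].
\label{w}
\ee
Both squares have non-negative coefficients, by \eqref{adm}, and $b$ vanishes today. Multiplying by $a^3$, integrating and dropping the last square gives
\be
\int_{N_i}^0a^3w\,\delta H\,dN\geq\int_{N_i}^0a^3\mathcal L[h,\sigma h]\,dN+\frac32\int_{N_i}^0a^3\mu(\mu-\lambda g)\frac{(\delta H)^2}{H}\,dN-b(N_i)\,.
\label{sumrule}
\ee
The initial data enter only through $b(N_i)$, which we shall bound by a multiple of $H_0$ times
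\be
\epsilon\equiv a_i^3H_i/H_0\,.
\ee
If the description is valid back to recombination, the standard expansion rate at that time gives $\epsilon<2\times10^{-5}$.

\subsection*{The optimal bound}

Let $\lambda\leq\sqrt2$, $\kappa\lambda\leq2$ and $\Omega_0\leq0.72$. We may increase $\kappa$ to $2/\lambda\geq\lambda$. This covers type $(\sqrt2,\sqrt2)$, and so all of Tab.~\ref{tab}.

As reference we take a flat universe with dust and one canonical field $\phi_*$ with $V\propto e^{-\lambda\phi_*}$. With $\sigma=\phi_*'$, its equations are
\be
\Omega'=(1-\Omega)(3\Omega-\sigma^2)\,,\qquad
\sigma'=-\frac\sigma2\,(3+3\Omega-\sigma^2)+\lambda\left(3\Omega-\frac{\sigma^2}2\right).
\label{single}
\ee
In the usual phase-plane variables matter domination is a hyperbolic saddle \cite{CLW}. The thawing solution is its unstable branch with $V>0$.

We first show that this solution satisfies
\be
0\leq\sigma\leq\bar\sigma\equiv\frac\lambda3\,\Omega\,(2+\Omega)\,.
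\label{barrier}
\ee
Let $0<\Omega<1$. At $\sigma=0$ we have $\sigma'>0$. At $\sigma=\bar\sigma$, eq.~\eqref{single} gives
\be
(\bar\sigma-\sigma)'=\frac\lambda6\,(1-\Omega)\left[9\Omega^2-(1+3\Omega)\bar\sigma^2\right]>0\,,
\ee
because $\bar\sigma^2\leq2\Omega^2$. So the region \eqref{barrier} is forward invariant. Trajectories released at $\sigma=0$ with $\Omega\to0$ accumulate on the unstable branch, which therefore lies in this region too. There $\Omega'\geq\Omega(1-\Omega)$, so $\Omega$ increases from $0$ to $1$. By choosing the origin of $N$ and the scale of $V$, we obtain a thawing solution $h=H_*$ with the given $H_0$ and $\Omega_0$.

Next we check \eqref{adm}. By \eqref{single} and \eqref{barrier},
\be
2\kappa g=2\kappa\int_\Omega^{\Omega_0}\frac{\sigma\,d\tilde\Omega}{3\tilde\Omega-\sigma^2}\leq\int_\Omega^{\Omega_0}j(x)\,dx\,,\qquad
j(x)=\frac{12(2+x)}{27-2x(2+x)^2}\,.
\ee
The Taylor series of $j$ has non-negative coefficients and converges on $[0,1]$, so $\max(j-1,0)$ is convex there. Since $j(0)<1$, $j(0.36)<1.24$ and $j(0.72)<2$, the trapezoidal rule bounds its integral over $[0,0.72]$ from above by $0.36\,(0.24+0.5)<0.27$. Therefore $2\kappa g\leq\Omega_0-\Omega+0.27<1-\Omega$, as required. It also follows that $\lambda g\leq\mu/2$ and $g\leq1/\sqrt8$.

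The weight \eqref{w}, which we now call $w_*$, is strictly positive:
\be
w_*=\mu\left[3(1-\Omega)-\lambda\sigma+\frac32\sigma^2+\frac32(\mu-\lambda g)\right]\geq\mu\left[3(1-\Omega_0)-\frac{\lambda^2}6\right]>\frac\mu2\,.
\ee
The reference solution has $A=B=0$, so $\mathcal L[h,\sigma h]=0$. Finally, $\sigma\leq\lambda$ and $|\xi|\leq\sqrt6H$ give $b\leq(\mu+\lambda g+\sqrt6g)\,a^3H\leq3a^3H$. Inserting all this in \eqref{sumrule}, we conclude that every solution of every model of type $(\lambda,\kappa)$ obeys
\be
\boxed{\ \int_{N_i}^0a^3w_*\,(H-H_*)\,dN\ \geq\ \frac34\int_{N_i}^0a^3\mu^2\,\frac{(H-H_*)^2}{H}\,dN-3\epsilon H_0\,.\ }
\label{sharp}
\ee

If our assumptions hold on all of $0<a\leq1$, we can set $N_i=-\infty$ and drop the last term. Indeed, either $a^3H\to0$ along a sequence $a\to0$, and we take the limit along it, or $a^3H$ stays bounded away from zero and the left-hand side is $+\infty$. The second case includes the solutions that start in kinetic domination, which were left as an exception in \cite{BCDP}.

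In summary, at fixed $H_0$ and $\Omega_0$, the mean of $H$ with the positive weight $a^3w_*$ is minimized by single-field exponential thawing, and by no other expansion history. The right-hand side of \eqref{sharp} shows that any history which nearly attains the minimum is close to $H_*$. For $\lambda=\sqrt2$ the minimum is attained by the $p=1$ model with only the dilaton rolling, so the bound cannot be improved for the class of models in Tab.~\ref{tab}.

\subsection*{Bounds in closed form}

To cover larger $\lambda$ and $\kappa$, and to obtain explicit numbers, we now take flat $\Lambda$CDM as the reference: $3h^2=\rho_m+\rho_0$. Then $\Omega'=3\Omega(1-\Omega)$. We choose $\sigma=\alpha\Omega$ with a constant $\alpha>0$, which gives
\be
g=\frac\alpha3(\Omega_0-\Omega)\,,\qquad w=\frac12(1-\Omega)\,Q\,,\qquad
Q(\Omega)=9(1-\Omega)-\alpha\lambda(\Omega+\Omega_0)+\alpha^2\Omega^2\,.
\ee
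We require
\be
2\kappa\alpha\,\Omega_0\leq3\qquad\text{and}\qquad Q\geq0\ \text{ on }[0,\Omega_0]\,.
\label{alpha}
\ee
Both hold for small enough $\alpha$. The first implies \eqref{adm}, since $\Omega_0-\Omega\leq\Omega_0(1-\Omega)$. Using $h'=-\rho_m/2h$ we get
\be
a^3\mathcal L[h,\sigma h]=-(a^3g\sigma h)'+a^3h\left[\alpha\lambda\,\Omega(\Omega_0-\Omega)-\frac{\alpha^2}2\,\Omega^2(1-\Omega)\right].
\label{source}
\ee
On the left of \eqref{sumrule} we use $H^2-h^2\geq2h\,\delta H$, that is,
\be
\delta H\leq\frac12\,h\,\Omega\left(\frac\rho{\rho_0}-1\right).
\label{dH}
\ee

It is convenient to label redshift by
\be
y=\sqrt\Omega=\left(1+\frac{1-\Omega_0}{\Omega_0}(1+z)^3\right)^{-1/2},\qquad
a^3h\,dN=\frac{c_0\,dy}{(1-y^2)^2}\,,\qquad c_0=\frac{2H_0(1-\Omega_0)}{3\sqrt{\Omega_0}}\,.
\ee
Let $\langle\,\cdot\,\rangle$ be the normalized mean over $y_i\leq y\leq y_0=\sqrt{\Omega_0}$ with weight
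\be
d\nu=\frac{y^2\,Q(y^2)}{1-y^2}\,dy\,.
\ee
This weight is an explicit function of redshift, independent of the solution. All integrals reduce to
\be
I_n=\int_0^{y_0}\frac{y^{2n}\,dy}{1-y^2}=\operatorname{artanh}y_0-\sum_{m=0}^{n-1}\frac{y_0^{2m+1}}{2m+1}\,.
\ee
In particular,
\be
\begin{split}
J&\equiv\int_0^{y_0}\frac{y^2(\Omega_0-y^2)}{(1-y^2)^2}\,dy=\frac{(3-\Omega_0)I_1-y_0^3}2\,,\\
Z&\equiv\int_0^{y_0}d\nu=3y_0^3-\alpha\lambda\,(I_2+\Omega_0I_1)+\alpha^2I_3\,.
\end{split}
\ee

There are two contributions from the initial time. The total derivative in \eqref{source} combines with $-b(N_i)$ into $-a^3[(\mu+\lambda g)\delta H-g\xi]$ at $N_i$. This is at least $-[1+(\lambda+\sqrt6)\alpha\Omega_0/3]\,\epsilon H_0$. Extending the integral of the rest of \eqref{source} down to $y=0$ adds at most
\be
\frac{c_0\,\alpha\lambda\,\Omega_0\,y_i^3}{3(1-y_i^2)}=\frac29\,\alpha\lambda\,\Omega_0\,y_i^2\,a_i^3h_i\leq\frac29\,\alpha\lambda\,\Omega_0^2\,\epsilon H_0\,,
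\ee
where $h\leq H$ because $\rho\geq\rho_0$. Set $E=1+(\lambda+\sqrt6)\alpha\Omega_0/3+2\alpha\lambda\Omega_0^2/9$. Then \eqref{sumrule} and \eqref{dH} give
\be
\frac{c_0}4\int_{y_i}^{y_0}\left(\frac\rho{\rho_0}-1\right)d\nu\geq c_0\left(\alpha\lambda J-\frac{\alpha^2}2I_2\right)-E\,\epsilon H_0\,.
\ee
The integrand is non-negative and the total weight is at most $Z$. So, for every $\alpha$ obeying \eqref{alpha},
\be
\boxed{\ \frac{\langle\rho\rangle}{\rho_0}\ \geq\ 1+\frac{4\alpha\lambda J-2\alpha^2I_2}{Z}-\frac{4EH_0}{c_0Z}\,\epsilon\,.\ }
\label{explicit}
\ee

Let us evaluate this at $\Omega_0=0.7$, where
\be
I_1\simeq0.3732751\,,\qquad I_2\simeq0.1780544\,,\qquad I_3\simeq0.0960617\,,\qquad J\simeq0.1364354\,.
\ee
For $\alpha\lambda\leq2$ and $\alpha^2\leq2$ we have $E<2.5$, $Z>0.878$ and $c_0>0.239H_0$, so the last term in \eqref{explicit} is smaller than $50\epsilon$. Also, $Q$ is decreasing in this range and only has to be checked at $\Omega_0$.

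For the models of Tab.~\ref{tab} we increase $\kappa$ to $\lambda$ and choose $\alpha=2/\lambda$. Then $2\kappa\alpha\Omega_0=2.8$ and $Q(\Omega_0)=1.96/\lambda^2-0.1$. Hence, for $\kappa\leq\lambda$ and $2\leq\lambda^2\leq19.6$,
\be
\frac{\langle\rho\rangle}{\rho_0}\geq1+\frac{1.09148\,\lambda^2-1.42444}{0.87830\,\lambda^2+0.38425}-50\,\epsilon\,.
\label{numbers}
\ee
This gives the last column of the table. Steeper models are covered by rescaling $u$.

Eq.~\eqref{explicit} also shows how large $\kappa$ must be to avoid this conclusion. Any model with $\lambda\geq\sqrt2$ and $\kappa\leq6\lambda$ is of type $(\sqrt2,6\sqrt2)$. For this type $\alpha\lambda=5/14$ is allowed, and gives
\be
\langle\rho\rangle/\rho_0\geq1.107-50\,\epsilon\,.
\ee
Keeping this mean within $10\%$ of $\rho_0$ thus requires $\kappa>6\lambda$. A hierarchy $k_1\gtrsim\mathcal O(10)\,k_2$ was noticed empirically in two-field examples \cite{CDP,BCDP}. We see that a hierarchy of this order is necessary for any number of fields.

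The bound \eqref{numbers} concerns the observed epoch. For $\alpha=2/\lambda$ we have $Q/(1-y^2)\leq7.6$, from which more than $95\%$ of the weight lies at $z<2.33$, and radiation with $z_{\rm eq}\simeq3400$ adds less than $0.01$ to $\langle\rho\rangle/\rho_0$. A small amount of early dark energy cannot supply the excess either. For $\lambda^2=2$ one has $\langle\rho_m\rangle/\rho_0\leq Z^{-1}\int_0^{y_0}Q\,dy<5.1$, so a component bounded by $0.01\rho_m$ adds at most $0.051$.

For comparison, the central values of the DESI DR2 fits with CMB and the three supernova samples are $(\omega_0,\omega_a)=(-0.838,-0.62)$, $(-0.667,-1.09)$ and $(-0.752,-0.86)$ \cite{DESI}. The corresponding dark energy densities \emph{peak} at about $1.07$, $1.19$ and $1.13$ times their present values. Even the weakest entry of Tab.~\ref{tab} requires a \emph{mean} of $1.35$, or $1.29$ if \eqref{explicit} is evaluated at $\Omega_0=0.67$. This comparison uses central values only. A confidence level would require a likelihood analysis, which we have not performed.

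\section{The equation of state in shift-symmetric models}
\label{sec:eos}

So far we have bounded averages. When the potential depends only on $u$, we can also bound the present equation of state, which is the quantity studied in \cite{BCDP}. Consider a flat universe with dust, a metric \eqref{warped} with $0\leq\kappa_n\leq\kappa\leq\sqrt2$, and $V=V(u)$ with $-\partial_uV\geq\lambda V$. This includes \eqref{sugra} with $p\geq1$, the $z^a$ stabilized and any number of $X^i$.

In this section $\Omega=\Omega_\phi$ and $\sigma=u'$ refer to the actual solution. Let $T_\perp=T-\xi^2/2$ and $\Omega_\perp=T_\perp/3H^2$. From \eqref{master} and \eqref{fried},
\be
\begin{split}
\Omega'&=(1-\Omega)(3\Omega-\sigma^2-6\Omega_\perp)\,,\\
\sigma'&\geq-\frac\sigma2(3+3\Omega-\sigma^2)+\lambda\left(3\Omega-\frac{\sigma^2}2\right)+3(\sigma-\lambda-2\kappa)\,\Omega_\perp\,.
\end{split}
\ee
Therefore $D=\sigma-\frac23\lambda\Omega$ obeys $D'\geq f-M\Omega_\perp$, with $M=3(\sqrt6+\lambda+2\kappa)$ and
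\be
f=-\frac\sigma2(3+3\Omega-\sigma^2)+\lambda\left[\Omega+2\Omega^2+\frac{\sigma^2}6(1-4\Omega)\right].
\ee
We claim that $f\geq0$ whenever $D\leq0$. The square bracket is linear in $\sigma^2\in[0,6\Omega]$ and non-negative at both endpoints, which settles the case $\sigma\leq0$. If $0<\sigma\leq\frac23\lambda\Omega$, then $\lambda\geq3\sigma/2\Omega$ and
\be
f\geq\frac\sigma2\left[3\Omega-\frac{\sigma^2}2+\frac{\sigma^2(1-\Omega)}{2\Omega}\right]\geq0\,.
\ee
If $D$ is negative today, we integrate from its last zero, or from $N_i$ if it has none. In all cases,
\be
D(0)\geq-\sqrt{6\Omega_i}-\frac23\lambda\Omega_i-M\int_{N_i}^0\Omega_\perp\,dN\,.
\label{D}
\ee

It remains to bound the integral. Since $V=V(u)$, we have $\dot T_\perp=-6HT_\perp-\xi\,\dot\phi^i\dot\phi^j\nabla_i\nabla_ju$. By \eqref{hess} the last term is at most $2\kappa|\xi|T_\perp$. Together with $-2H'/H\leq3+3\Omega$, this gives
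\be
\Omega_\perp'\leq\left[-3(1-\Omega)+4\sqrt{3\Omega}\right]\Omega_\perp\,.
\ee
The bracket is below $-1$ for $\Omega\leq1/20$, and is always below $7$. Suppose that matter dominates, in the sense that $\Omega\leq1/20$, from the initial time until a redshift $z_1$. Then $\int\Omega_\perp dN\leq\Omega_i(1+z_1)^7$. Since $3\Omega(1+\omega_\phi)\geq\sigma^2$, eq.~\eqref{D} becomes
\be
\sqrt{3\Omega_0(1+\omega_{\phi,0})}\geq\frac23\lambda\Omega_0-\sqrt{6\Omega_i}-\left[\frac23\lambda+M(1+z_1)^7\right]\Omega_i\,.
\ee

The error terms vanish as the initial point approaches matter domination at fixed $z_1$, uniformly in the starting time, the direction of the initial velocity and the number of fields. In this limit
\be
1+\omega_{\phi,0}\geq\frac4{27}\,\lambda^2\,\Omega_0\,.
\ee
The approximate single-field estimate of \cite{AOSV} is thus an exact inequality for these multifield models. With $\lambda^2=2p$ and $\Omega_0=0.7$, it gives $\omega_{\phi,0}>-0.80$, $-0.59$ and $-0.38$ for $p=1,2,3$. This proves that the trajectories studied in \cite{BCDP} miss $\omega_\phi\simeq-1$, and extends the statement to all $p\geq1$ and any number of moduli.

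\section{Conclusions}
\label{sec:concl}

We have shown that additional fields cannot hide a steep runaway unless the kinetic couplings are much stronger than the slope. The slope $\lambda$ and the coupling $\kappa$ confine $H(z)$ to a convex set that does not depend on the number of fields. For the compactifications in Tab.~\ref{tab}, both numbers follow from the scaling of the potential and kinetic terms. Over this whole class, a single rolling dilaton minimizes a positively weighted mean of $H(z)$. For $\Omega_m=0.3$, the dark energy density must on average have been at least $35\%$ higher in the past than it is today.

The bound \eqref{sharp} is optimal for $\lambda\leq\sqrt2$ and $\kappa\lambda\leq2$. We do not claim that the closed-form bounds are optimal. By the construction \eqref{twofield}, finding the best such bound for a steeper type is a convex problem for two functions of one variable.

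Our assumptions also show where viable models could be found. We have required a two-derivative action, a positive potential, no positive spatial curvature, and dust that does not exchange energy with the scalars. Interacting dark sectors are therefore not covered. Neither are potentials in which quantum corrections remove the steep runaway, as in axion quintessence with stabilized saxions. Within our assumptions, the remaining option is a direction with $\kappa\gg\lambda$, which none of the compactifications considered here provides.

\begin{thebibliography}{99}

\bibitem{DESI} DESI Collaboration, ``DESI DR2 results II: measurements of baryon acoustic oscillations and cosmological constraints,'' arXiv:2503.14738.

\bibitem{HKTT} M.~P.~Hertzberg, S.~Kachru, W.~Taylor and M.~Tegmark, ``Inflationary constraints on type IIA string theory,'' arXiv:0711.2512.

\bibitem{OOSV} G.~Obied, H.~Ooguri, L.~Spodyneiko and C.~Vafa, ``De Sitter space and the Swampland,'' arXiv:1806.08362.

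\bibitem{Reviews} D.~Andriot, ``Dark energy from string theory: an introductory review,'' arXiv:2603.25797; M.~Cicoli, ``Recent progress on inflation and dark energy from string theory,'' arXiv:2604.16281.

\bibitem{AOSV} P.~Agrawal, G.~Obied, P.~J.~Steinhardt and C.~Vafa, ``On the cosmological implications of the string Swampland,'' arXiv:1806.09718.

\bibitem{APTWZ} D.~Andriot, S.~Parameswaran, D.~Tsimpis, T.~Wrase and I.~Zavala, ``Exponential quintessence: curved, steep and stringy?,'' arXiv:2405.09323.

\bibitem{MK} N.~Maki and K.~Kohri, ``Exponential quintessence: analytic relationship between the current equation of state parameter and the potential parameter,'' arXiv:2605.05122.

\bibitem{ST} J.~Sonner and P.~K.~Townsend, ``Recurrent acceleration in dilaton-axion cosmology,'' arXiv:hep-th/0608068.

\bibitem{CDP} M.~Cicoli, G.~Dibitetto and F.~G.~Pedro, ``New accelerating solutions in late-time cosmology,'' arXiv:2002.02695; ``Out of the Swampland with multifield quintessence?,'' arXiv:2007.11011.

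\bibitem{BCDP} M.~Brinkmann, M.~Cicoli, G.~Dibitetto and F.~G.~Pedro, ``Stringy multifield quintessence and the Swampland,'' arXiv:2206.10649.

\bibitem{CM} R.~Catena and J.~M\"oller, ``Axion-dilaton cosmology and dark energy,'' arXiv:0709.1931.

\bibitem{GO} D.~Gallego and J.~B.~Orjuela-Quintana, ``Multifield dark energy: interplay between curved field space and curved spacetime,'' arXiv:2603.18341.

\bibitem{RGQV} M.~Ramos-Hamud, G.~Garc\'ia-Arroyo, F.~Quevedo and J.~A.~V\'azquez, ``Axio-dilaton dark energy: a dynamical systems and Bayesian inference analysis,'' arXiv:2609.22539.

\bibitem{Asym} F.~Revello, ``Attractive (s)axions: cosmological trackers at the boundary of moduli space,'' arXiv:2311.12429; M.-S.~Seo, ``Asymptotic behavior of saxion-axion system in stringy quintessence model,'' arXiv:2403.07307; D.~Licciardello, S.~Rahimy and I.~Zavala, ``Extending the dynamical systems toolkit: coupled fields in multiscalar dark energy,'' arXiv:2509.02539.

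\bibitem{STT1} G.~Shiu, F.~Tonioni and H.~V.~Tran, ``Analytic bounds on late-time axion-scalar cosmologies,'' arXiv:2406.17030.

\bibitem{STT2} G.~Shiu, F.~Tonioni and H.~V.~Tran, ``Bounding axion dark energy,'' arXiv:2604.09141.

\bibitem{GKP} S.~B.~Giddings, S.~Kachru and J.~Polchinski, ``Hierarchies from fluxes in string compactifications,'' arXiv:hep-th/0105097.

\bibitem{GL} T.~W.~Grimm and J.~Louis, ``The effective action of $N=1$ Calabi-Yau orientifolds,'' arXiv:hep-th/0403067; ``The effective action of type IIA Calabi-Yau orientifolds,'' arXiv:hep-th/0412277.

\bibitem{Mang} O.~L.~Mangasarian, ``Sufficient conditions for the optimal control of nonlinear systems,'' SIAM J.\ Control \textbf{4} (1966) 139.

\bibitem{CLW} E.~J.~Copeland, A.~R.~Liddle and D.~Wands, ``Exponential potentials and cosmological scaling solutions,'' arXiv:gr-qc/9711068.

\end{thebibliography}
\end{document}
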